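\documentclass{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ent}{\mathbb H}
\newcommand{\Inf}{\mathbb I}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Lift}{\operatorname{lift}}

\title{Graphs with small separators have no common host of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which bounds on separators guarantee that a class of bounded degree graphs is contained in one countable graph of bounded degree. Only constant bounds do: if $f$ tends to infinity, however slowly, then no such graph contains all subcubic graphs whose $k$-vertex subgraphs have treewidth at most $f(k)$. One of these subcubic graphs has Assouad--Nagata dimension one and does not coarsely embed into any finitely generated group. For finite graphs with polylogarithmic separators we find the order of the obstruction: the least maximum degree of a graph of polynomial size containing all of them on $n$ vertices is $2^{\Theta(\log^* n)}$. These classes are too small for the usual counting argument, which we replace by a comparison of entropies at many scales.
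\end{abstract}

\section{Introduction}

Call a graph $H$ a \emph{host} for a graph class $\Gcal$ if every member of $\Gcal$ is isomorphic to a subgraph of $H$. Lehner \cite{Lehner} characterised the classes which have a connected, locally finite host. Answering a question of Huynh, Mohar, \v{S}\'amal, Thomassen and Wood \cite{Huynh}, he also showed that the subcubic graphs have no countable host of bounded degree. This leaves the problem of deciding which classes do have one.

Lehner's proof rests on counting. A graph of bounded degree has only exponentially many connected $n$-vertex subgraphs containing a given vertex, and there are superexponentially many subcubic graphs. The same comparison underlies Tucker-Drob's recent theorem that no finitely generated group coarsely contains all others \cite{TD}. Positive results, on the other hand, come from decompositions. Hosts of bounded degree exist for graphs of bounded degree and bounded treewidth \cite{DO,BST} and for graphs of a given polynomial growth \cite{KL}. Separators are also the standard tool for building sparse finite hosts \cite{BCLR,Capalbo}. One might therefore expect that sufficiently small separators are enough.

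Our first main result says that they never are, unless they are bounded. Throughout, $f\colon \N\to[1,\infty)$ is non-decreasing. Let $\Gcal(\Delta,f)$ be the class of connected graphs of maximum degree at most $\Delta$ in which every subgraph on $k<\infty$ vertices has treewidth at most $f(k)$. Up to a constant factor, this is the same as bounding the separation profile of Benjamini, Schramm and Tim\'ar \cite{BST} by $f$, see \cite{DN}.

\begin{theorem}\label{thm:main}
Let $\Delta\geq 3$. The following statements are equivalent.
\begin{enumerate}
\item $\Gcal(\Delta,f)$ has a countable host of bounded degree.
\item $f$ is bounded.
\end{enumerate}
\end{theorem}

Lehner's theorem is the case $f(k)=k$. As soon as $f(k)=O(k^{1-\epsilon})$, the class has only $2^{O(n)}$ members on $n$ vertices up to isomorphism \cite{BBK}, so the counting obstruction disappears. Theorem~\ref{thm:main} applies to $f(k)=\sqrt k$, to $f(k)=\log 2k$, and to the inverse Ackermann function alike.

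The graphs in the proof are also close to trees in a metric sense, which gives the following result. Regular maps, defined in Section~\ref{sec:prelim}, include subgraph inclusions and coarse embeddings of connected graphs of bounded degree.

\begin{theorem}\label{thm:groups}
If $f$ is unbounded, then some $G\in\Gcal(3,f)$ has Assouad--Nagata dimension one and admits no regular map to any locally finite, quasi-transitive graph. In particular, $G$ does not coarsely embed into a finitely generated group or into a finite product of trees of bounded degree.
\end{theorem}

For comparison, bounded degree graphs of finite asymptotic dimension coarsely embed into finite products of locally finite trees \cite{Dran}, and for hyperbolic groups binary trees suffice \cite{BDS}.

Our remaining results concern finite graphs. Let $\Gcal_n(\Delta,f)$ consist of the members of $\Gcal(\Delta,f)$ with at most $n$ vertices. Trees of bounded degree on $n$ vertices have a host of bounded degree on $n$ vertices \cite{BCLR}. For unbounded $f$ the required size is exponential.

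\begin{theorem}\label{thm:exp}
For every unbounded $f$ and every $D$ there is $c>0$ such that, for large $n$, every host for $\Gcal_n(3,f)$ of maximum degree at most $D$ has at least $2^{cn}$ vertices.
\end{theorem}

For $f(k)=O(k^{1-\epsilon})$ this is optimal up to the value of $c$, as the disjoint union of all members shows. It is natural to ask how fast the degree has to grow before a small host becomes possible. Our second main result answers this for polylogarithmic separators. Logarithms are to base $2$, and $\log^* n$ is the number of times the logarithm has to be applied to $n$ to reach a value of at most $1$.

\begin{theorem}\label{thm:logstar}
Fix integers $\Delta\geq3$ and $a\geq1$, and let $f(k)=(\log 2k)^a$.
\begin{enumerate}
\item\label{itm:lower} For large $n$, every host for $\Gcal_n(\Delta,f)$ of maximum degree at most $2^{(\log^* n)/50}$ has at least $2^{n/(4\log n)}$ vertices.
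\item\label{itm:upper} There is a host for $\Gcal_n(\Delta,f)$ with $n^{O(1)}$ vertices and maximum degree $2^{O(\log^* n)}$.
\end{enumerate}
\end{theorem}

The lower bound carries over to all larger classes. We do not know whether it is also sharp for $f(k)=k^{1-\epsilon}$.

The lower bounds share one idea. We take many binary trees which describe the same set of leaves in different random ways, and tie them together by long paths. Given an embedding, we follow a random branch and record its position in the host every $\ell$ steps. Averaged over the trees, the entropy of one recorded position given the previous one is at most $\ell\log D$. We show that this entropy, divided by $\ell$, drops by a constant whenever $\ell$ passes one of the scales of the construction. Hence there can only be $O(\log D)$ scales. The scales may be arbitrarily far apart, which is why the growth of $f$ does not matter. Pigeonholing a monotone quantity over scales is familiar from coarse differentiation \cite{EFW} and from the entropy decrement argument \cite{Tao}.

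\section{Preliminaries}\label{sec:prelim}

Graphs are simple and countable, and $|G|$ is the number of vertices of $G$. An \emph{embedding} is an injective map which preserves adjacency. In the power $G^r$, distinct vertices are adjacent if their distance in $G$ is at most $r$. If $G$ has maximum degree at most $D$, then $G^3$ has maximum degree at most $D^3$. The strong product is denoted by $\boxtimes$. A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits on vertices.

A map $V(G)\to V(H)$ is \emph{regular} if it is Lipschitz and its fibres have bounded size. Such a map gives an embedding of $G$ into $H^L\boxtimes K_m$ for some $L$ and $m$. An infinite connected graph $G$ has \emph{Assouad--Nagata dimension one} if for every $r\in\N$ its vertices can be $2$-coloured so that every monochromatic component of $G^r$ has diameter $O(r)$ in $G$. This property is invariant under quasi-isometries.

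Random variables take finitely many values. We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information. We freely use the chain rule, subadditivity, the data processing inequality, and the fact that conditioning does not increase entropy. We also use that if $\Pi_1,\dots,\Pi_m$ are independent, then
\begin{equation}\label{eq:super}
\sum_i \Inf(\Pi_i;R_i)\leq \Inf(\Pi_1,\dots,\Pi_m;R_1,\dots,R_m)\leq\Ent(R_1,\dots,R_m).
\end{equation}

The next two lemmas are standard; the second is a variant of decompositions in \cite{BCLR,DO}. We include proofs of the versions we need.

\begin{lemma}\label{lem:sep}
Let $F$ be a finite graph with $\tw(F)<k$, let $S\subseteq V(F)$, and let $m\in\N$. There is a set $X$ of at most $(m-1)k$ vertices such that every component of $F-X$ contains at most $|S|/m$ vertices of $S$.
\end{lemma}

\begin{proof}
Root a tree decomposition with bags of size at most $k$. Take a lowest node such that the bags of its subtree contain more than $|S|/m$ vertices of $S$. Add its bag to $X$, discard all vertices in the bags of this subtree, and repeat with the same threshold. This can be done at most $m-1$ times.
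\end{proof}

We regard the words over an alphabet as the vertices of a tree, in which every word is adjacent to its extensions by one letter.

\begin{lemma}\label{lem:tree}
Let $\Delta\geq3$ and let $F$ be a finite graph of maximum degree at most $\Delta$ with $\tw(F)<k$. There is a map $\tau$ from $V(F)$ to the words of length at most $\log|F|$ over an alphabet of size $2\Delta+5$ such that adjacent vertices have equal or adjacent images, and every fibre has at most $5\Delta^2k$ elements.
\end{lemma}

\begin{proof}
Let $\beta=4\Delta^2k$. We recursively process triples $(U,B,w)$, where $B\subseteq U\subseteq V(F)$, $|B|\leq\beta$, and $w$ is a word. We start with $U=V(F)$ and with $B$ and $w$ empty.

Apply Lemma~\ref{lem:sep} with $m=2$ and with $m=2\Delta$. This gives $X\subseteq U$ with $|X|\leq2\Delta k$ such that each component of $F[U]-X$ has at most $|U|/2$ vertices and contains at most $\beta/2$ neighbours of $B$. Map $B\cup X$ to $w$. Let $U'=U\setminus(B\cup X)$, and let $B'$ be the set of neighbours of $B\cup X$ in $U'$. Since $\Delta|X|\leq\beta/2$, we have $|B'|\leq(\Delta+\frac12)\beta$, and each component of $F[U']$ contains at most $\beta$ vertices of $B'$.

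Merge these components into groups $U_i$ for as long as the conditions $|U_i|\leq|U|/2$ and $|U_i\cap B'|\leq\beta$ can be kept. The numbers $2|U_i|/|U|+|U_i\cap B'|/\beta$ sum to at most $\Delta+\frac52$, and any two of them sum to more than $1$. So there are at most $2\Delta+5$ groups. We continue with the triples $(U_i,U_i\cap B',wi)$.
\end{proof}

\section{Graph classes without a host of bounded degree}

In this section we prove Theorems \ref{thm:main}, \ref{thm:groups} and \ref{thm:exp}, and the first part of Theorem~\ref{thm:logstar}. We begin with the construction, for which $f$ is assumed to be unbounded.

Fix $\lambda\in\N$; the construction is designed for hosts of maximum degree at most $2^\lambda$. Let $J=5\lambda$, and let $N=2^\kappa$ be the least power of $2$ with $N\geq40\lambda$. Put $h_0=1$ and $\ell_0=N^{3J}$, and for $1\leq j\leq J$ define
\begin{equation}\label{eq:scales}
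h_j=2\ell_{j-1},\qquad q_j=\min\{q\geq h_j\mid f(q)\geq 4^{h_j}\},\qquad \ell_j=h_jq_j.
\end{equation}
Each term of the sequence $h_0,\ell_0,h_1,\ell_1,\dots,h_J,\ell_J$ divides the next. Let $T=\ell_J$ and $\Omega=\{0,1\}^T$.

Let $\Pi$ be a family of permutations $\pi_{j,z,u}$ of $\{0,1\}^{h_j}$, where $1\leq j\leq J$, $0\leq z<N^{J-j+1}$, and $u$ is a binary word whose length is a multiple of $h_j$ smaller than $T$. From $\Pi$ we obtain permutations $\nu_{j,y}$ of $\Omega$ for $0\leq j\leq J$ and $0\leq y<N^{J-j}$ as follows. Let $\nu_{J,0}$ be the identity. If $y=\lfloor z/N\rfloor$ and $\nu_{j,y}(\omega)=b_0b_1b_2\cdots$ with blocks $b_i$ of length $h_j$, then
\[
\nu_{j-1,z}(\omega)=\pi_{j,z,\emptyset}(b_0)\;\pi_{j,z,b_0}(b_1)\;\pi_{j,z,b_0b_1}(b_2)\cdots.
\]
For $0\leq x<N^J$ and $0\leq t\leq T$, let $\Pcal_x(t)$ be the partition of $\Omega$ according to the first $t$ bits of $\nu_{0,x}(\omega)$. The step from $\nu_{j,y}$ to $\nu_{j-1,z}$ permutes the prefixes of any length divisible by $h_j$. Consequently,
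\begin{equation}\label{eq:common}
\text{if $h_j$ divides $t$, then $\Pcal_x(t)$ is the partition by the first $t$ bits of $\nu_{j,\lfloor x/N^j\rfloor}(\omega)$.}
\end{equation}

For each $x$, the triples $(x,t,C)$ with $C\in\Pcal_x(t)$ form a binary tree $B_x$, in which $(x,t,C)$ is adjacent to $(x,t+1,C')$ if $C'\subseteq C$. We call $t$ the \emph{depth} of $(x,t,C)$.

Next we connect consecutive trees. For $0\leq v<\kappa J$ put $j(v)=\lfloor v/\kappa\rfloor+1$ and $g_v=3^vq_{j(v)}$. Let $0<x<N^J$, let $2^v$ be the largest power of $2$ dividing $x$, and let $j=j(v)$. As $N^j$ does not divide $x$, \eqref{eq:common} gives $\Pcal_{x-1}(t)=\Pcal_x(t)$ for every multiple $t$ of $h_j$. For all such $t$ and all $C\in\Pcal_x(t)$, join $(x-1,t,C)$ to $(x,t,C)$ by a new path of length $g_v$. We call this path a \emph{link of level $j$} and assign depth $t$ to its vertices.

The resulting graph $\Gamma(\Pi)$ is called a \emph{$\lambda$-gadget}, and $o=(0,0,\Omega)$ is its \emph{root}. Its number of vertices does not depend on $\Pi$ and is denoted by $n_\lambda$.

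We record a bound on distances. Suppose that $1\leq i\leq\kappa J$, that $\lfloor x/2^i\rfloor=\lfloor x'/2^i\rfloor$, and that $h_{j(i-1)}$ divides $t$. Then $(x,t,C)$ and $(x',t,C)$ are joined by a sequence of links. Its total length depends only on $x$ and $x'$, and since $g_{v+1}\geq3g_v$ it is at most
\begin{equation}\label{eq:width}
\sum_{v<i}2^{i-1-v}g_v\leq3g_{i-1}.
\end{equation}
For $i=\kappa j$ this bound is $3^{\kappa j}q_j\leq N^{2J}q_j\leq\ell_j/N$.

A \emph{comb} is obtained from a finite or infinite sequence of disjoint gadgets, possibly with different values of $\lambda$, by joining consecutive roots by edges. A comb $G$ is connected and has maximum degree at most $5$. Replace every vertex by a path on three vertices and distribute the incident edges so that the resulting graph $G^\flat$ is subcubic. The middle vertices give an embedding of $G$ into $(G^\flat)^3$, and $G^\flat$ is quasi-isometric to $G$.

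\begin{lemma}\label{lem:comb}
If $G$ is a comb, then $G^\flat\in\Gcal(3,f)$. If $G$ is infinite, then $G^\flat$ has Assouad--Nagata dimension one.
\end{lemma}

\begin{proof}
For the first statement it suffices to bound the treewidth of a finite $2$-connected subgraph $F'$ of $G^\flat$. Its projection $F$ to $G$ is connected and has no bridge. Thus $F$ lies in one gadget, contains every link whose interior it meets, and contains at least one link. Let $j$ be the highest level of a link in $F$. Then $|F'|\geq q_j$, and $F$ lies in the graph formed by $N^j$ trees $B_x$ with a common value of $\lfloor x/N^j\rfloor$ and the links between them.

In this graph, replace the links by edges. For every multiple $t<T$ of $h_j$ and every part $C$ of the common partition $\Pcal_x(t)$, form a bag from all vertices $(x,t',C')$ with $t\leq t'\leq t+h_j$ and $C'\subseteq C$. Arranged by inclusion of the sets $C$, these bags form a tree decomposition, and each has fewer than $N^j2^{h_j+1}$ vertices. Subdividing edges does not increase treewidth, so
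\[
\tw(F')<3(\tw(F)+1)\leq 6N^j2^{h_j}\leq4^{h_j}\leq f(q_j)\leq f(|F'|).
\]

For the second statement we may work with $G$. Let $r\in\N$. For a vertex of depth $t$ in the $m$-th gadget put $\theta=m+t$; then $\theta$ changes by at most $1$ along an edge. Colour vertices by the parity of $\lfloor\theta/r\rfloor$. In every link of length greater than $3r$, split the interior into an odd number, at least three, of consecutive runs with between $r$ and $2r$ vertices each, and switch the colours of the even-numbered runs. Call a run \emph{inner} if it is neither the first nor the last one of its link.

Let $S$ be a monochromatic component of $G^r$. If $S$ meets an inner run, then it is contained in it. Otherwise $\lfloor\theta/r\rfloor$ is constant on $S$. By adding paths of length at most $r$ between vertices of $S$, we obtain a connected subgraph $F$ of $G$ which avoids all inner runs and on which $\theta$ varies by at most $2r$. The roots in $F$ are within distance $2r$ of each other. It therefore suffices to show that the intersection $F_0$ of $F$ with one gadget, which is connected, has diameter $O(r)$ in $G$.

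We may assume that $F_0$ meets some tree $B_x$. Then every vertex of $F_0$ is within distance $3r$ of a tree vertex in $F_0$. Let $i$ be the number of indices $v$ with $g_v\leq3r$. All trees met by $F_0$ have the same value of $\lfloor x/2^i\rfloor$. Put $h=h_{j(i-1)}$ if $i\geq1$ and $h=1$ otherwise, so that $h\leq3r$. Let $t_0$ be the largest multiple of $h$ not exceeding the least depth in $F_0$. The trees met by $F_0$ have the same partition at depth $t_0$. By connectedness, one part $C_0$ of this partition contains $C$ for every tree vertex $(x,t,C)$ of $F_0$. Such a vertex is within distance $5r$ of $(x,t_0,C_0)$, and by \eqref{eq:width} the latter vertices are within distance $9r$ of each other.
\end{proof}

The next lemma is the main step. It says that the image of the root of a random gadget has to carry a lot of information about the gadget.

\begin{lemma}\label{lem:entropy}
Let $H$ have maximum degree at most $2^\lambda$. Let the permutations in $\Pi$ be independent and uniformly distributed, and let $\varphi$ be a random embedding of the $\lambda$-gadget $\Gamma(\Pi)$ into $H$, defined on the same finite probability space. Then $\Inf(\Pi;\varphi(o))>T$.
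\end{lemma}

\begin{proof}
Write $R=\varphi(o)$ and suppose that $\Inf(\Pi;R)\leq T$. Let $\omega\in\Omega$ be uniform and independent of $(\Pi,\varphi)$. Put $Y_x(t)=\varphi(x,t,C)$, where $C$ is the part of $\Pcal_x(t)$ containing $\omega$. If two random vertices $Y,Y'$ of $H$ are always joined by a walk of a fixed length $\rho$, then
\begin{equation}\label{eq:walk}
\Ent(Y'\mid Y)\leq\lambda\rho.
\end{equation}
Hence for $0\leq j\leq J$ the numbers
\[
e_j(x)=\frac1T\sum_{i=0}^{T/\ell_j-1}\Ent\bigl(Y_x((i+1)\ell_j)\bigm| Y_x(i\ell_j)\bigr)
\]
lie between $0$ and $\lambda$.

Fix $1\leq j\leq J$. Partition $\{0,\dots,N^J-1\}$ into sets $X=\{x_0,\dots,x_{N-1}\}$, where $x_k=x_0+kN^{j-1}$ and the coefficient of $N^{j-1}$ in the base $N$ expansion of $x_0$ is zero. We will show that each of these sets satisfies
\begin{equation}\label{eq:drop}
\sum_{x\in X}\bigl(e_{j-1}(x)-e_j(x)\bigr)\geq N/4.
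\end{equation}
Summing over $X$ and $j$ then shows that the average of $e_0(x)-e_J(x)$ is at least $J/4>\lambda$, which is a contradiction.

Fix $X$, and abbreviate $\ell=\ell_{j-1}$, $h=h_j=2\ell$, and $L=\ell_j$. Let $Z$ be the collection of all $Y_x(t)$ with $x\in X$ and $t$ divisible by $\ell$. Let $Z'$ be the subcollection with $t$ divisible by $L$. We estimate $\Ent(Z\mid R)$ in two ways.

For the upper bound, reveal $Z'$ in three stages and use \eqref{eq:width} and \eqref{eq:walk}. Given $R$, the variable $Y_{x_0}(0)$ has entropy at most $\lambda T$. The other variables $Y_{x_0}(iL)$ add at most $\lambda T$. There remain at most $2NT/L$ variables $Y_x(iL)$, and each has entropy at most $\lambda L/N$ given $Y_{x_0}(iL)$. Thus $\Ent(Z'\mid R)\leq4\lambda T$.

Now let $S_0,\dots,S_m$ be the variables $Y_x(iL),Y_x(iL+\ell),\dots,Y_x((i+1)L)$. Then
\begin{align*}
\Ent(S_1,\dots,S_{m-1}\mid S_0,S_m)&=\Ent(S_1,\dots,S_m\mid S_0)-\Ent(S_m\mid S_0)\\
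&\leq\sum_{s=1}^m\Ent(S_s\mid S_{s-1})-\Ent(S_m\mid S_0).
\end{align*}
Summing over $i$ and $x\in X$ bounds $\Ent(Z\mid Z')$, and we obtain
\begin{equation}\label{eq:upper}
\Ent(Z\mid R)\leq4\lambda T+T\sum_{x\in X}\bigl(e_{j-1}(x)-e_j(x)\bigr).
\end{equation}

For the lower bound, let $y=\lfloor x_0/N^j\rfloor$ and $u=\nu_{j,y}(\omega)$. Since $\nu_{j,y}$ is a permutation determined by $\Pi$, the word $u$ is uniform and independent of $(\Pi,\varphi)$. Split it into blocks $b_0,b_1,\dots$ of length $h$. For $0\leq i<T/h$ put
\[
u_i=b_0\cdots b_{i-1},\qquad M_i=\bigl(Y_{x_k}(ih+\ell)\bigr)_{0\leq k<N},\qquad W_i=(R,M_0,\dots,M_{i-1}).
\]
Let $Q_i$ be the $N$-tuple whose $k$-th entry is the unordered partition of $\{0,1\}^h$ according to the first $\ell$ bits of $\pi_{j,Ny+k,u_i}(b)$. Let $Q$ be the collection of all $Q_i$.

The depth $ih+\ell$ is divisible by $h_{j-1}$. By \eqref{eq:common}, the partition $\Pcal_{x_k}(ih+\ell)$ is therefore given by the first $ih+\ell$ bits of $\nu_{j-1,Ny+k}$. In particular, $M_i$ is a function of $(\Pi,\varphi,u_i,b_i)$. Write $M_i(b)$ for its value when $b_i$ is replaced by a fixed word $b\in\{0,1\}^h$. As $\varphi$ is injective, the $k$-th entries of $M_i(b)$ and $M_i(b')$ agree if and only if $b$ and $b'$ lie in the same part of the $k$-th entry of $Q_i$. So the family $(M_i(b))_b$ determines $Q_i$.

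This family and $W_i$ are functions of $(\Pi,\varphi,u_i)$, and $b_i$ is uniform and independent of that triple. Hence
\begin{align*}
\Ent(M_i\mid W_i)&\geq\Ent(M_i\mid W_i,u_i,b_i)=2^{-h}\sum_b\Ent(M_i(b)\mid W_i,u_i)\\
&\geq2^{-h}\,\Ent(Q_i\mid W_i,u_i)\geq2^{-h}\,\Ent(Q_i\mid Z,R,u).
\end{align*}
All $M_i$ are part of $Z$, so summing over $i$ gives
\[
2^h\,\Ent(Z\mid R)\geq\Ent(Q\mid Z,R,u)\geq\Ent(Q\mid u)-\Inf(Q;R\mid u)-\Ent(Z\mid R).
\]
Here $\Inf(Q;R\mid u)\leq\Inf(\Pi;R)\leq T$, because $Q$ is a function of $(\Pi,u)$ and $u$ is independent of $(\Pi,R)$.

Given $u$, the $NT/h$ partitions in $Q$ come from distinct permutations in $\Pi$. They are thus independent, uniformly distributed partitions of a set of size $s^2$ into $s$ parts of size $s$, where $s=2^\ell$. There are at least $(s!)^{s-1}$ such partitions, this being the number of ways to split an $s\times s$ array into sets meeting every row once. As $\ell\geq\ell_0\geq 40$,
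\[
\log\bigl((s!)^{s-1}\bigr)\geq s(s-1)(\ell-2)\geq\tfrac45\ell(s^2+1)=\tfrac25h(2^h+1).
\]
Therefore $\Ent(Q\mid u)\geq\frac25NT(2^h+1)$, and it follows that $\Ent(Z\mid R)\geq\frac25NT-T$. By \eqref{eq:upper}, the left hand side of \eqref{eq:drop} is at least $\frac25N-1-4\lambda$. This is at least $N/4$, since $N\geq40\lambda$.
\end{proof}

\begin{corollary}\label{cor:roots}
Let $H$ have maximum degree at most $2^\lambda$, let $A\subseteq V(H)$, and let $m\in\N$. If every comb consisting of $m$ $\lambda$-gadgets has an embedding into $H$ which maps its first root into $A$, then $|A|>2^m$.
\end{corollary}

\begin{proof}
Fix such an embedding for each of these combs. Choose the families $\Pi_1,\dots,\Pi_m$ defining the gadgets independently and uniformly, and let $R_i$ be the image of the $i$-th root. By Lemma~\ref{lem:entropy}, \eqref{eq:super} and \eqref{eq:walk},
\[
mT<\sum_i\Inf(\Pi_i;R_i)\leq\Ent(R_1,\dots,R_m)\leq\log|A|+(m-1)\lambda.
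\]
The claim follows because $T\geq\lambda+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $f<k$ for some $k\in\N$. By Lemma~\ref{lem:tree}, every finite subgraph of a graph in $\Gcal(\Delta,f)$ embeds into the strong product of the $(2\Delta+6)$-regular tree and $K_{5\Delta^2k}$. This product is vertex-transitive and locally finite, so by K\H{o}nig's lemma it is a host for $\Gcal(\Delta,f)$.

Now let $f$ be unbounded, and suppose that $H$ is a countable host of bounded degree. Choose $\lambda$ such that $H^3$ has maximum degree at most $2^\lambda$. By Lemma~\ref{lem:comb}, every comb embeds into $H^3$. Let $v_1,v_2,\dots$ be the vertices of $H$.

We build an infinite comb in steps. Suppose that $p$ gadgets have been chosen before step $i$, and let $A$ be the ball of radius $p$ around $v_i$ in $H^3$. Since $A$ is finite, Corollary~\ref{cor:roots} gives a finite comb which has no embedding into $H^3$ with its first root in $A$. Append it. The first root of the appended part has distance $p$ from the first root of the whole comb, so no embedding maps the latter to $v_i$. As this holds for all $i$, the infinite comb does not embed into $H^3$, a contradiction.
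\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
There are countably many finite combs. Let $G$ be their concatenation. By Lemma~\ref{lem:comb}, the graph $G^\flat$ lies in $\Gcal(3,f)$ and has Assouad--Nagata dimension one. A regular map from $G^\flat$ to a locally finite, quasi-transitive graph $H$ would give an embedding of $G$ into some $H'=H^L\boxtimes K_m$. The graph $H'$ is quasi-transitive and has bounded degree. Every finite comb would thus embed into $H'$ with its first root in a fixed finite set of orbit representatives, contrary to Corollary~\ref{cor:roots}. For the last assertion, note that Cayley graphs and products of regular trees are vertex-transitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp} and Theorem \ref{thm:logstar} (\ref{itm:lower})]
Let $H$ be a host for $\Gcal_n(3,f)$ of maximum degree at most $D$. Suppose that $D^3\leq2^\lambda$ and $n\geq3n_\lambda$. Then $H^3$ contains every comb of $\lfloor n/(3n_\lambda)\rfloor$ $\lambda$-gadgets, and Corollary~\ref{cor:roots} gives
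\begin{equation}\label{eq:size}
|H|>2^{\lfloor n/(3n_\lambda)\rfloor}.
\end{equation}
For fixed $D$ and $\lambda$ this proves Theorem~\ref{thm:exp}.

If $f(k)\geq\log2k$, then $q_j\leq2^{4^{h_j}}$ by \eqref{eq:scales}. Putting $h_{J+1}=2T$, we get $\log\log\log h_{j+1}\leq h_j$ for $1\leq j\leq J$. Moreover $n_\lambda\leq N^J2^{T+1}T\leq2^{h_{J+1}}$. Hence
\[
\log^*n_\lambda\leq3J+1+\log^*h_1=15\lambda+o(\lambda).
\]
Take $\lambda=\lfloor(\log^*n)/16\rfloor$. For large $n$ we have $n_\lambda\leq\log n$, and $D^3\leq2^\lambda$ whenever $D\leq2^{(\log^*n)/50}$. The claimed bound now follows from \eqref{eq:size}.
\end{proof}

\section{Graphs with polylogarithmic separators}

It remains to prove Theorem~\ref{thm:logstar} (\ref{itm:upper}). Let $f(k)=(\log2k)^a$; implicit constants may depend on $a$ and $\Delta$. Lemma~\ref{lem:tree} distinguishes the vertices of an $n$-vertex graph up to a polylogarithmic ambiguity. We will reduce this ambiguity repeatedly, using a bounded number of additional trees each time. For this we need to cover the graph by a bounded number of families of small, well separated sets. We first cut it into layers of polynomial growth.

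\begin{lemma}\label{lem:height}
Let $\Lambda\in\N$, and let $G$ be a finite graph of maximum degree at most $\Lambda$ in which every ball of radius $\rho\in\N$ induces a graph of treewidth less than $\Lambda\rho^a$. Put $b=a+1$ and $W=384\cdot4^a\Lambda^2$. There is a function $\hgt\colon V(G)\to\N_0$ which changes by at most $1$ along every edge, such that in the subgraph induced by any fibre of $\hgt$, every ball of radius $\rho\in\N$ has at most $W(2\rho)^b$ vertices.
\end{lemma}

\begin{proof}
We start with $\hgt\equiv-1$ and only ever increase heights. At any moment, let $G_s$ be the subgraph induced by the vertices of height at most $s$, and let $L_s$ be the set of vertices of height exactly $s$. Call $s\geq0$ \emph{crowded} if, for some $\rho\in\{1,2,4,\dots\}$, a ball of radius $\rho$ in $G_s$ contains more than $W\rho^b$ vertices of $L_s$.

For a vertex $v$ of height less than $s$, the procedure $\Lift(v,s)$ sets $\hgt(v)=s$ and then performs the following \emph{round} for as long as $s$ is crowded.
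\begin{quote}
Take a ball of radius $\rho$ in $G_s$ witnessing that $s$ is crowded. Let $S$ be its intersection with $L_s$, and let $B$ be the ball of radius $2\rho$ in $G_s$ with the same centre. By Lemma~\ref{lem:sep}, choose $X\subseteq B$ with $|X|\leq\Lambda(2\rho)^a$ such that every component of $G[B]-X$ contains at most half of $S$. For each $x\in X$ in turn, call $\Lift(x,s+1)$ if $x$ still has height at most $s$.
\end{quote}
The main process first calls $\Lift(v,0)$ while there is a vertex $v$ of height $-1$. Afterwards it calls $\Lift(u,\hgt(v)-1)$ while there is an edge $uv$ with $\hgt(u)\leq\hgt(v)-2$.

The graph $G_s$ never gains vertices, and $L_s$ gains a vertex only at the start of a call $\Lift(\cdot,s)$. Such calls are not nested in one another, and $s$ is not crowded when one of them ends. So $s$ is not crowded just before any of them starts. For the same reason, if the process terminates, then no $s$ is crowded and $\hgt$ is as required.

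To prove termination, consider any moment, and let $c_s$ be the number of calls $\Lift(\cdot,s)$ started so far, with $c_{-1}=0$. For a power of two $\rho$, let $\Phi_{s,\rho}$ be the number of pairs in $L_s\times L_s$ whose distance in $G_s$ is at most $2\rho$. It increases only when a vertex enters $L_s$. That vertex already lies in $G_s$ and $s$ is not crowded, so the increase is at most $2W(2\rho)^b+1\leq3W(2\rho)^b$.

At the start of a round with parameters $s$ and $\rho$, all pairs in $S\times S$ count towards $\Phi_{s,\rho}$. Every path of length at most $2\rho$ in $G_s$ between two vertices of $S$ lies in $B$, and the round removes $X$ from $G_s$. So at most half of these pairs still count at its end. Thus every completed round decreases $\Phi_{s,\rho}$ by at least $W^2\rho^{2b}/2$, and $\Phi_{s,\rho}$ is at least this large when a round starts. The number of such rounds started so far is therefore at most $6\cdot2^bc_s/(W\rho^b)$. The number of calls made directly by rounds at height $s$ is at most
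\[
\sum_{\rho\in\{1,2,4,\dots\}}\frac{6\cdot2^bc_s}{W\rho^b}\,\Lambda(2\rho)^a=\frac{24\cdot4^a\Lambda}{W}\,c_s=\frac{c_s}{16\Lambda}.
\]

Charge a call made because of an edge $uv$ to the call which gave $v$ its current height. Every call is charged at most $\Lambda$ times, so
\[
c_s\leq|G|\cdot\mathbf 1_{s=0}+\frac{c_{s-1}}{16\Lambda}+\Lambda c_{s+1}.
\]
The finite sum $\Sigma=\sum_s(4\Lambda)^sc_s$ hence satisfies $\Sigma\leq|G|+\Sigma/4+\Sigma/4$. So there are never more than $2|G|$ calls. Every round makes at least one call, and the process terminates.
\end{proof}

Graphs of polynomial growth have finite asymptotic dimension \cite{Papa}. We need polynomial dependence on the growth constant. This follows from the ball carving of Linial and Saks \cite{LS} together with the local lemma, which is used similarly in \cite{KL}.

\begin{lemma}\label{lem:growth}
Let $b\geq1$ and $W\geq2$ be integers, and let $F$ be a finite graph in which every ball of radius $\rho\in\N$ has at most $W\rho^b$ vertices. Then $F$ has a $(2b+4)$-colouring whose monochromatic components have at most $W^{C}$ vertices, where $C$ depends only on $b$.
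\end{lemma}

\begin{proof}
Let $R$ be a power of $W$ with a sufficiently large exponent depending only on $b$, and let $p=R^{-1/2}$. Order the vertices and give them independent radii $\rho_u\in\{0,\dots,R\}$ with $\Prob(\rho_u\geq i)=(1-p)^i$ for $0\leq i\leq R$. The \emph{centre} of $v$ is the first vertex $u$ with $d(u,v)\leq\rho_u$, and $v$ is \emph{good} if this inequality is strict. Adjacent good vertices have the same centre, so a connected set of good vertices has at most $WR^b$ elements.

Given that the centre of $v$ is a vertex at distance less than $R$, the probability that $v$ is not good equals $p$. Hence $v$ fails to be good with probability at most $p+WR^b(1-p)^R\leq2p$. Perform $2b+4$ independent trials. The event that $v$ is good in none of them has probability at most $2^{2b+4}R^{-b-2}$. It is independent of the family of corresponding events for all vertices outside the ball of radius $2R$ around $v$. As $e\cdot2^{2b+4}R^{-b-2}\cdot W(2R)^b\leq1$, the Lov\'asz local lemma gives an outcome in which every vertex is good in some trial. Colour each vertex by the first such trial.
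\end{proof}

\begin{corollary}\label{cor:cover}
Let $G\in\Gcal(\Delta,f)$ be finite and let $r\in\N$. Then $G^r$ has a colouring with $4a+12$ colours whose monochromatic components have $2^{O(r)}$ vertices.
\end{corollary}

\begin{proof}
A ball of radius $\rho$ in $G^r$ induces a subgraph of $F^r$, where $F$ is induced by a ball of radius $(\rho+1)r$ in $G$. Since $|F|\leq2^{O(r\rho)}$, we have $\tw(F)=O((r\rho)^a)$. Replacing every bag of a tree decomposition of $F$ by its $r$-neighbourhood in $F$ gives a tree decomposition of $F^r$. So Lemma~\ref{lem:height} applies to $G^r$ with $\Lambda=2^{O(r)}$. Colour every fibre of $\hgt$ with $2a+6$ colours by Lemma~\ref{lem:growth}, using disjoint palettes for even and odd heights.
\end{proof}

The next lemma performs one reduction step. The greedy naming of clusters in its proof also appears in Rotbart's labelling scheme for planar graphs \cite{Rotbart}. Words are over the alphabet of Lemma~\ref{lem:tree}, extended by an end marker $\#$.

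\begin{lemma}\label{lem:step}
There is $C\in\N$, depending only on $a$ and $\Delta$, with the following property. Let $G\in\Gcal(\Delta,f)$ be finite, let $r\in\N$, and let $\Pcal$ be a partition of $V(G)$ into parts of size at most $2^r$. Then there are maps $\psi_1,\dots,\psi_{4a+12}$ from $V(G)$ to the words of length at most $Cr$ such that
\begin{enumerate}
\item each $\psi_i$ maps adjacent vertices to words at distance at most $C+3$, and
\item on each part of $\Pcal$, the fibres of $(\psi_1,\dots,\psi_{4a+12})$ have size at most $Cr^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour $G^{2r+1}$ as in Corollary~\ref{cor:cover}, and call the monochromatic components \emph{clusters}. The $r$-neighbourhood $S^+$ in $G$ of a cluster $S$ has $2^{O(r)}$ vertices. For distinct clusters of the same colour, these neighbourhoods are disjoint and there are no edges between them.

Say that two clusters of the same colour \emph{conflict} if their neighbourhoods meet a common part of $\Pcal$. A cluster $S$ conflicts with at most $2^r|S^+|$ others. We can thus greedily assign words $\sigma(S)$ of a common length $O(r)$, not containing $\#$, so that conflicting clusters receive different words.

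Let $\tau_S$ be the map given by Lemma~\ref{lem:tree} for $G[S^+]$. If $C$ is large enough, then its fibres have size at most $Cr^a$, and for $v\in S^+$ the word $w_S(v)=\sigma(S)\tau_S(v)\#$ has length at most $Cr$. If $S$ has colour $i$ and $v\in S^+$, let $\psi_i(v)$ consist of the first $C(r-d(v,S))$ letters of $w_S(v)$, or of all letters if there are fewer. On all other vertices let $\psi_i$ be the empty word.

For adjacent $u,v\in S^+$, the words $w_S(u)$ and $w_S(v)$ have distance at most $3$. Truncation to a common length does not increase distances, and the two truncation lengths differ by at most $C$. If an edge has exactly one end in $S^+$, then $\psi_i$ maps both ends to the empty word. This proves the first property.

Now let $u$ lie in a cluster $S$ of colour $i$, and let $v$ be a vertex in the same part of $\Pcal$ with $\psi_i(v)=\psi_i(u)$. This word equals $w_S(u)$ and ends in $\#$. So $v\in S'^+$ and $w_{S'}(v)=w_S(u)$ for some cluster $S'$ of colour $i$. Then $\sigma(S')=\sigma(S)$, which forces $S'=S$, and therefore $\tau_S(v)=\tau_S(u)$. There are at most $Cr^a$ such vertices $v$.
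\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logstar} (\ref{itm:upper})]
Let $r_0=\lceil\log n\rceil$ and $r_{i+1}=\lceil\log(Cr_i^a)\rceil$, with $C$ as in Lemma~\ref{lem:step}. Let $m$ be the first index with $r_m\leq r^*$, where $r^*$ is a sufficiently large constant. For $i<m$ we have $r_{i+1}\leq r_i/2$ and $r_{i+2}\leq\log r_i$. Hence $m=O(\log^*n)$ and $\sum_{i<m}r_i=O(\log n)$.

Let $H_i$ be the $(C+3)$-th power of the tree of words of length at most $Cr_i$. Let $H$ be the strong product of $K_{2^{r^*}}$ and $4a+12$ copies of each of $H_0,\dots,H_{m-1}$. Then $|H|=n^{O(1)}$. Since $H$ has $O(\log^*n)$ factors of bounded degree, its maximum degree is $2^{O(\log^*n)}$.

Given $G\in\Gcal_n(\Delta,f)$, start with the partition $\Pcal_0=\{V(G)\}$. For $i=0,\dots,m-1$, apply Lemma~\ref{lem:step} to $\Pcal_i$ and $r_i$, and refine $\Pcal_i$ by the values of the resulting maps. This gives a partition $\Pcal_{i+1}$ with parts of size at most $2^{r_{i+1}}$. Finally, map every part of $\Pcal_m$ injectively to $K_{2^{r^*}}$. Together these maps are injective, and each of them sends adjacent vertices to equal or adjacent vertices of the corresponding factor. They therefore define an embedding of $G$ into $H$.
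\end{proof}

\begin{thebibliography}{99}

\bibitem{BST} I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar.
On the separation profile of infinite graphs.
\emph{Groups Geom. Dyn.}, 6:639--658, 2012.

\bibitem{BCLR} S.~N. Bhatt, F.~R.~K. Chung, F.~T. Leighton, and A.~L. Rosenberg.
Universal graphs for bounded-degree trees and planar graphs.
\emph{SIAM J. Discrete Math.}, 2:145--155, 1989.

\bibitem{BBK} D.~K. Blandford, G.~E. Blelloch, and I.~A. Kash.
Compact representations of separable graphs.
In \emph{Proc. 14th ACM--SIAM Symposium on Discrete Algorithms}, 679--688, 2003.

\bibitem{BDS} S.~Buyalo, A.~Dranishnikov, and V.~Schroeder.
Embedding of hyperbolic groups into products of binary trees.
\emph{Invent. Math.}, 169:153--192, 2007.

\bibitem{Capalbo} M.~Capalbo.
Small universal graphs for bounded-degree planar graphs.
\emph{Combinatorica}, 22:345--359, 2002.

\bibitem{DO} G.~Ding and B.~Oporowski.
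Some results on tree decomposition of graphs.
\emph{J. Graph Theory}, 20:481--499, 1995.

\bibitem{Dran} A.~Dranishnikov.
On hypersphericity of manifolds with finite asymptotic dimension.
\emph{Trans. Amer. Math. Soc.}, 355:155--167, 2003.

\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin.
Treewidth of graphs with balanced separations.
\emph{J. Combin. Theory Ser. B}, 137:137--144, 2019.

\bibitem{EFW} A.~Eskin, D.~Fisher, and K.~Whyte.
Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs.
\emph{Ann. of Math.}, 176:221--260, 2012.

\bibitem{Huynh} T.~Huynh, B.~Mohar, R.~\v{S}\'amal, C.~Thomassen, and D.~R. Wood.
Universality in minor-closed graph classes.
arXiv:2109.00327, 2021.

\bibitem{KL} R.~Krauthgamer and J.~R. Lee.
The intrinsic dimensionality of graphs.
\emph{Combinatorica}, 27:551--585, 2007.

\bibitem{Lehner} F.~Lehner.
A note on classes of subgraphs of locally finite graphs.
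arXiv preprint, 2022.

\bibitem{LS} N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13:441--454, 1993.

\bibitem{Papa} P.~Papasoglu.
Polynomial growth and asymptotic dimension.
\emph{Israel J. Math.}, 255:985--1000, 2023.

\bibitem{Rotbart} N.~Rotbart.
Induced-universal graphs for bounded-degree planar graphs.
arXiv:2612.19906, 2026.

\bibitem{Tao} T.~Tao.
The logarithmically averaged Chowla and Elliott conjectures for two-point correlations.
\emph{Forum Math. Pi}, 4:e8, 2016.

\bibitem{TD} R.~Tucker-Drob.
Obstructions to coarse universality for finitely generated groups.
arXiv:2607.00963, 2026.

\end{thebibliography}

\end{document}
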